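\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Npre}{N_{\rm pre}}

\begin{document}

\title{The Mass Suppression of Pre-Hawking Radiation from a Collapsing Null Shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the mass $m$ of a scalar field suppresses the radiation emitted during the collapse of a thin spherical null shell in four dimensions. All partial waves, all frequencies and the scattering outside the shell are included. For $mR_s\gg1$ we prove that the number of escaping quanta in excess of the Hawking flux is $e^{-3\sqrt3\,mR_s}$, up to powers of $mR_s$. This is exponentially larger than the Boltzmann factor $e^{-4\pi mR_s}$ previously attributed to massive pre-Hawking radiation. The exponent is set by the critical angular momentum for capture, and we obtain it as a function of frequency. The total emission is still exponentially small, so the shell cannot dispose of a global charge in this way before the horizon forms.
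\end{abstract}

\maketitle

\section{Introduction}

A black hole formed by collapse radiates thermally at late times, at the temperature $T_H=1/4\pi R_s$ \cite{Hawking}. A distant observer never sees the collapse finish, and so receives all of this radiation while the matter still appears to lie outside its Schwarzschild radius $R_s$. It is therefore natural to ask how much is emitted by the collapse itself, and whether this pre-Hawking radiation can remove the mass and the charges of the collapsing body.

Vachaspati, Stojkovic and Krauss \cite{VSK} suggested that it might prevent a horizon from forming. Greenwood, Podolsky and Starkman \cite{GPS} objected that a realistic shell has global quantum numbers, which only massive particles can carry away. They extended the model of \cite{VSK} to a field of mass $m$, keeping spherically symmetric modes and using a near-horizon form of the action. From a numerical comparison with the Planck distribution they concluded that the emission is suppressed by $e^{-m/T_H}=e^{-4\pi mR_s}$.

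Later work has gone in three directions. The radiated energy and its backreaction were studied in two-dimensional and Vaidya models \cite{PP,CUWY,Unruh,MNT}. For massive fields, the thermal late-time flux was derived in shell collapse \cite{AGP,Diatlyk}. This complements Bachelot's theorem on the late-time limit \cite{Bachelot}, for which Drouot obtained a rate of convergence when there is a positive cosmological constant \cite{Drouot}. Finally, null shell collapse was analyzed in detail for massless fields \cite{GAE,ASCF}, and the relaxation toward the Unruh state has been examined recently \cite{Wilson,SZAF}. To our knowledge, none of these works determines how the total non-thermal emission depends on a large mass.

Here we answer this question for a null shell, and the answer is not the Boltzmann factor. We prove upper and lower bounds showing that the non-thermal emission is
\be
\Npre=(mR_s)^{O(1)}\,e^{-3\sqrt3\,mR_s}.
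\ee
The exponent $3\sqrt3\approx5.20$ is less than half of $4\pi\approx12.57$. The dominant quanta have angular momentum near the threshold for capture, so a spherically symmetric calculation cannot see them. The upper bound also turns the qualitative conclusion of \cite{GPS} into a theorem for this geometry.

Our main tool is a Fourier transform of the radial equation, of the type introduced by Whiting \cite{Whiting} and used at real frequency in \cite{SR}. It reduces the problem to tunneling through a single real barrier. One of our barrier estimates is a version of Visser's transfer matrix bound \cite{Visser}. No numerical results are used.

In Sec.~\ref{sec:setup} we describe the model and state the result, which is derived in Sec.~\ref{sec:massive}. In Sec.~\ref{sec:charge} we bound the mass and charge lost during the collapse. Section~\ref{sec:conclusion} discusses the origin of the exponent and the limits of the result.

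\section{The Shell and the Particle Count}
\label{sec:setup}

\subsection{Geometry and Modes}

The shell moves along $v=0$ in the metric
\be
ds^2=-\Big[1-\Theta(v)\frac{R_s}{r}\Big]dv^2+2\,dv\,dr+r^2d\Omega^2 .
\ee
In Schwarzschild time its radius obeys $dR/dt=-(1-R_s/R)$. This is the law used near the horizon in \cite{VSK,GPS}, here valid at all radii. We set $\hbar=c=R_s=1$, so that $m$ stands for $mR_s$.

The field is a free scalar of mass $m$, continuous across the shell. Its state is the in-vacuum, which is the Minkowski vacuum for $v<0$. With the spherical harmonic omitted, the normalized in-modes are
\be
\sqrt{k/\pi}\;e^{-iEv}g_E(r),\qquad g_E=e^{iEr}j_\ell(kr),\qquad k=\sqrt{E^2-m^2}.
\ee

A quantum escapes only if its frequency satisfies $\omega>m$. We define
\be
L^2=\ell(\ell+1),\qquad p=\sqrt{\omega^2-m^2},\qquad q_\pm=\omega\pm p,\qquad \nu=\frac{q_-^2}{2p}.
\ee
For $v>0$ the out-modes are $e^{-i\omega v}F_\omega(r)$. They vanish for $r<1$, and for $r>1$ they solve
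\be
\big[r(r-1)F'-2i\omega r^2F\big]'+\big(2i\omega r-m^2r^2-L^2\big)F=0,
\label{radial}
\ee
with
\be
F\simeq\frac{\cT\,(r-1)^{2i\omega}}{\sqrt{4\pi\omega}}\quad(r\to1),\qquad
F\simeq\frac{e^{iq_+r}r^{i(2\omega+\nu)}+\cR\,e^{iq_-r}r^{-i\nu}}{\sqrt{4\pi p}\;r}\quad(r\to\infty).
\label{bc}
\ee
Flux conservation gives $|\cT|^2+|\cR|^2=1$.

Consider a wave packet of out-modes with smooth, compactly supported profile $c(\omega)$. Its group velocities are less than one, so it has no flux through null infinity. Its Klein--Gordon products can therefore be evaluated on the cone $v=0$. After one integration by parts, the expected number of quanta in the packet is
\be
N[c]=\int_m^\infty dE\,\Big|\int d\omega\,c(\omega)\beta_{\omega E}\Big|^2,\qquad
\beta_{\omega E}=2i\sqrt{\frac k\pi}\int_1^\infty dr\,rF_\omega\,(rg_E)' ,
\label{beta0}
\ee
where a convergence factor $e^{-0r}$ is understood. In the stationary Hawking flux the same packet would contain
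\be
N_H[c]=\int d\omega\,|c|^2h_\ell(\omega),\qquad h_\ell(\omega)=\frac{|\cT|^2}{e^{4\pi\omega}-1}.
\ee

\subsection{The Non-Thermal Excess}

The Hawking flux never stops on a fixed background, so the total number of quanta is infinite. We isolate the pre-Hawking part as follows. Write $N[c]=\langle c,\rho c\rangle$ and $N_H[c]=\langle c,\rho_Hc\rangle$. A detector is an operator $0\le\Pi\le1$ on the space of outgoing one-particle states, including all partial waves. We define $\Npre$ as the smallest number such that
\be
{\rm Tr}\,\Pi\rho\le2\,{\rm Tr}\,\Pi\rho_H+\Npre\qquad\text{for every }\Pi .
\label{def}
\ee
The factor $2$ allows for interference between the thermal and non-thermal amplitudes. Any fixed factor greater than one leads to the same results. We define $\Npre(I)$ in the same way, using detectors restricted to frequencies in an interval $I$.

To state the result, parametrize the frequency by $\xi\ge2m$ and set
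\be
\omega=\frac{\xi^2+2m^2}{3\xi},\qquad L_c^2=\frac{3\xi^4}{4(\xi^2-m^2)},\qquad g=\frac{3\xi^2m^2}{\xi^2-m^2}.
\label{param}
\ee
Here $L_c(\omega)$ is the angular momentum of the unstable circular orbit of energy $\omega$, whose radius is $3\xi^2/2(\xi^2-m^2)$. Define
\be
\sigma(\omega)=\int_{\xi-\sqrt{\xi^2+g}}^{0}\frac{(q+\xi)\sqrt{g+2\xi q-q^2}}{q^2+2\omega q+m^2}\,dq .
\label{sigma}
\ee

\medskip\noindent{\bf Theorem.} {\it There are absolute constants $C$ and $m_0$ such that the following hold for $m\ge m_0$.

(i) The total excess obeys
\be
m^{-C}e^{-3\sqrt3\,m}\le\Npre\le m^{C}e^{-3\sqrt3\,m}.
\label{main}
\ee
The same bounds hold if each quantum is weighted by its energy.

(ii) For $I=[\Omega,\Omega+1]$ with $m+1\le\Omega\le m^2$,
\be
m^{-C}\min_Ie^{-\sigma}\le\Npre(I)\le m^{C}\max_Ie^{-\sigma}.
\label{spectral}
\ee

(iii) For all $\omega>m$,
\be
3\sqrt3\,m\le\sigma(\omega)\le4(1+\sqrt2)\,m<4\pi m ,
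\label{sigmabounds}
\ee
and $\sigma=3\sqrt3\,m\,[1+O(m^2/\omega^2)]$ at high frequency.}
\medskip

Thus the Boltzmann factor is exceeded exponentially at every fixed value of $\omega/m>1$. At threshold, (\ref{sigma}) integrates to $\sigma(m)=2\pi m$, which is half the Boltzmann exponent.

\section{Emission of Massive Quanta}
\label{sec:massive}

Throughout this section $C$ is an absolute constant that may change from line to line. We put $\Lambda=\omega+L$ and write
\be
X\preceq X'\qquad\text{if}\qquad X\le\Lambda^CX' .
\ee
The exponents $K_1,\dots,K_4$ introduced below are also absolute, and $m_0$ is chosen after them.

\subsection{Reduction to a Barrier Problem}

For ${\rm Im}\,q>0$ let
\be
W(q)=\int_1^\infty e^{iqr}F_\omega(r)\,dr .
\ee
Rotating the contour to $r=1+ix$ continues $W$ analytically to ${\rm Re}\,q>-q_-$. We now transform (\ref{radial}). Both $r(r-1)F$ and $r(r-1)F'-2i\omega r^2F$ vanish at $r=1$, so there are no boundary terms, and
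\be
(QW')'-L^2W=iZ,\qquad Z\equiv q(qW)',\qquad Q\equiv q^2+2\omega q+m^2=(q+q_-)(q+q_+).
\label{Weq}
\ee

The in-mode has the representation
\be
g_E=\frac{i^{-\ell}}{2k}\int_{E-k}^{E+k}\cP(q)\,e^{iqr}dq,\qquad \cP(q)=P_\ell\Big(\frac{q-E}{k}\Big).
\ee
Inserting it in (\ref{beta0}) and dropping the phase $i^{-\ell}$, we obtain
\be
\beta_{\omega E}=\frac1{\sqrt{\pi k}}\int_{E-k}^{E+k}\cP\,(qW')'\,dq .
\label{beta1}
\ee
Let $Q_E=q^2-2Eq+m^2$, which vanishes at both ends of this interval. Legendre's equation reads $(Q_E\cP')'=L^2\cP$, and hence $\int\cP\,[(Q_EW')'-L^2W]\,dq=0$. Since $Q-Q_E=2(\omega+E)q$, subtracting this identity from the integral of $\cP$ times (\ref{Weq}) gives a second form,
\be
\beta_{\omega E}=\frac{i}{2\sqrt{\pi k}\,(\omega+E)}\int_{E-k}^{E+k}\cP\,Z\,dq .
\label{beta2}
\ee
In both forms only $q>0$ enters.

Next set $W=e^{i\theta}w$ with $\theta=\int_0^qx^2dx/2Q(x)$. Introduce $s$ by $ds=dq/Q$, and let a dot denote $d/ds$. Equation (\ref{Weq}) becomes real:
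\be
\ddot w=Hw,\qquad H=L^2Q-\tfrac14q^4 .
\label{weq}
\ee
On $q>-q_-$ the function $H$ rises from $-\kappa^2$, where $\kappa=q_-^2/2=p\nu$, to a single maximum at $q\ge0$ and then falls. It is positive between two turning points $q_1\le0\le q_2$, which coincide for $\ell=0$. We shall use the quantities
\be
J={\rm Im}(w^*\dot w),\qquad y={\rm Re}(w^*\dot w),\qquad \cE=|\dot w|^2-H|w|^2 .
\ee
The current $J$ is constant, and $\dot\cE=-\dot H|w|^2$.

The behavior of $F$ at the horizon fixes $W$ at large $q$. Watson's lemma gives
\be
W\simeq\cA_\omega e^{iq}q^{-1-2i\omega},\qquad
\cA_\omega=\frac{i\,\cT\,e^{-\pi\omega}\,\Gamma(1+2i\omega)}{\sqrt{4\pi\omega}},\qquad|\cA_\omega|^2=h_\ell(\omega).
\ee
We need this with a uniform error. The function $\psi=\sqrt Q\,w$ obeys
\be
\psi''=\big(-\theta'^2+L^2/Q-p^2/Q^2\big)\psi .
\ee
For $q\ge\Lambda$, the functions $\theta'^{-1/2}e^{\pm i\theta}$ solve this equation with the bracket changed by some $\Delta=O(\Lambda^2/q^2)$. By the Liouville--Green theorem (\cite{Olver}, Chap.~6), there are exact solutions that agree with them, together with their first derivatives, up to a relative error $O(e^\varepsilon-1)$, where $\varepsilon=\int_q^\infty|\Delta|\,dq/\theta'$. Also $2\theta=q-2\omega\ln q+{\rm const}+O(\Lambda^2/q)$. Therefore, for $q\ge q_*=C\Lambda^2$,
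\be
W,\ -iW'=\cA_\omega e^{iq}q^{-1-2i\omega}\big[1+O(\Lambda^2/q)\big],\qquad J=\tfrac12h_\ell(\omega).
\label{large}
\ee

The behavior of $F$ at infinity fixes $W$ near $q=-q_-$, where $s\to-\infty$ and $q+q_-\propto e^{2ps}$. The term proportional to $\cR$ in (\ref{bc}) gives
\be
W=\frac{\cR\,\Gamma(-i\nu)\,e^{\pi\nu/2}}{\sqrt{4\pi p}}\,(q+q_-)^{i\nu}+{\rm const}+o(1).
\ee
Hence $w\simeq A_+e^{i\kappa s}+A_-e^{-i\kappa s}$ with $2\kappa|A_+|^2=|\cR|^2/(1-e^{-2\pi\nu})$. Because $J=\kappa(|A_+|^2-|A_-|^2)>0$, we have $|A_-|\le|A_+|$. The limit of $\cE$ is $\cE_0=2\kappa^2(|A_+|^2+|A_-|^2)$. Using $1\le x/(1-e^{-x})\le1+x$ we find
\be
\frac{p\,|\cR|^2}{2\pi}\le\cE_0\le\frac p\pi+q_-^2\le2m\omega .
\label{E0}
\ee

\subsection{The Barrier Action}
\label{sec:action}

Define
\be
S(a,b)=\int_a^b\frac{\sqrt H}{Q}\,dq,\qquad S_-=S(q_1,0),\qquad S_+=S(0,q_2),
\ee
regarded as functions of a continuous variable $L$. With $u=m^2/\xi^2\le1/4$, (\ref{param}) gives $L_c^2/\omega^2=27/[4(1+3u-4u^3)]$ and $dL_c/d\omega=\frac{3\sqrt3}{2}(1-u)^{-3/2}$. Thus
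\be
2\omega\le L_c\le\tfrac{3\sqrt3}{2}\,\omega,\qquad 0<dL_c/d\omega\le4 .
\label{Lc}
\ee

At $L=L_c$ the quartic factorizes,
\be
4H=(q+\xi)^2(g+2\xi q-q^2),
\ee
so that $\sigma=2S_-(L_c)$. The full action at $L_c$ follows from residues. Consider $(q+\xi)\sqrt{(q-q_1)(q-q_2)}/2Q$, cut along $[q_1,q_2]$. At infinity it behaves as $\frac12-\omega/q+O(q^{-2})$. Since $\xi>2\omega>q_+$, its numerator equals $-q^2$ at both poles, and their residues add up to $(q_+^2-q_-^2)/4p=\omega$. The counterclockwise integral around the cut is therefore $-4\pi i\omega$. It also equals $-2i(S_-+S_+)$, so
\be
S_-(L_c)+S_+(L_c)=2\pi\omega .
\label{period}
\ee

We now prove part (iii). Put $\gamma=g/\xi^2=3u/(1-u)\le1$. In (\ref{sigma}) substitute $q=-\xi\zeta$ and $\zeta(2+\zeta)=\gamma(1-t^2)$, so that $0\le\zeta\le\sqrt2-1$. Using $4L_c^2Q=4H+q^4$, we get
\be
\sigma=3\sqrt3\,m\Big(1+\frac\gamma3\Big)^{3/2}\int_0^1\frac{dt}{f(t)},\qquad
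f=1-\zeta^2+\frac{(1+\zeta)\,\zeta^4}{(1-\zeta)\,\gamma t^2}.
\label{sigmat}
\ee
The bound $f\ge2\sqrt2-2$ gives the upper bound in (\ref{sigmabounds}). The bound $f\ge1-\gamma^2/4$ gives $\sigma\le3\sqrt3\,m[1+O(m^2/\omega^2)]$.

For the lower bound, note that $(1+\zeta)/[(1-\zeta)(2+\zeta)^4]$ is increasing, and so is at most $(1+\sqrt2)^{-3}<1/14$. Hence $f\le1+\delta^2(1-t^2)^4/t^2$ with $\delta^2=\gamma^3/14$. Splitting the integral at $t=1/2$,
\begin{align}
1-\int_0^1\frac{dt}f&\le\delta\Big(\frac\pi2-\arctan2\delta\Big)+\Big(\frac34\Big)^4\delta^2\le\frac\pi2\,\delta-1.49\,\delta^2\nonumber\\
&\le\gamma\,\big(0.42\,\gamma^{1/2}-0.105\,\gamma^2\big)\le\frac\gamma3 .
\end{align}
Here we used $\arctan x\ge x-x^3/3$, and the fact that the last bracket increases on $[0,1]$. Finally,
\be
(1+\gamma/3)^{3/2}(1-\gamma/3)\ge(1+\gamma/2)(1-\gamma/3)\ge1 ,
\ee
which proves (iii).

We also need the dependence of $S_\pm$ on $L$. Let $L\ge\omega$. At $q'=-m^2/4\omega$ we have $Q\ge m^2/2$ and $H\ge L^2m^2/4$, so $q_1<q'$. Moreover, either $|q_1|\le\omega/2$, or $q_1+\omega\ge\sqrt{Q(q_1)}=q_1^2/2L\ge\omega^2/8L$. Altogether,
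\be
\frac{m^2}{4\omega}\le|q_1|\le\frac{m^2}{\omega},\qquad q_1+\omega\ge\frac{\omega^2}{8\Lambda},\qquad Q(q)\ge Q(q_1)+2(q_1+\omega)(q-q_1).
\label{q1}
\ee
Now $\partial_LS_\pm=\int L\,dq/\sqrt H\ge\int dq/\sqrt Q$, so both actions increase with $L$. For $S_+$ we use $q_2\ge2L$ and $\sqrt Q\le q+\omega$. For $S_-$ we use $Q\le m^2$ and $H\ge L^2[Q-Q(q_1)]$ on $[q_1,0]$, together with (\ref{q1}). The result is
\be
\partial_LS_+\ge1,\quad\partial_LS_-\ge\frac m{4\omega}\quad(L\ge\omega);\qquad
\partial_LS_-\le\frac{8m}{\omega}\quad(\omega\le L\le3\omega).
\label{dS}
\ee

\subsection{Estimates under the Barrier}

Two differential inequalities control $w$. Neither needs connection formulas at the turning points.

The first limits growth. Let $\mu=(1+H^2)^{1/4}$ and $n=\mu|w|^2+|\dot w|^2/\mu$, so that $2|y|\le n$. Then
\be
\dot n=\frac{\dot\mu}{\mu}\Big(\mu|w|^2-\frac{|\dot w|^2}{\mu}\Big)+2y\Big(\mu+\frac H\mu\Big),\qquad 0\le\mu+\frac H\mu\le2\sqrt{H_+}+1,
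\ee
where $H_+=\max(H,0)$. On $(-q_-,q_*]$ the function $\mu$ has at most four monotone pieces, and $1\le\mu\preceq1$. For $a<b$ in this range it follows that
\be
\Big|\ln\frac{n(b)}{n(a)}\Big|\le2\int_{s(a)}^{s(b)}\sqrt{H_+}\,ds+s(b)-s(a)+C\ln\Lambda .
\label{growth}
\ee
The $s$-length of the half line $q\ge0$ is at most $1/m$, and $n(q_*)\preceq J$ by (\ref{large}). Hence
\be
n\preceq J\quad\text{on }[q_2,q_*],\qquad n(0)\preceq Je^{2S_+}.
\label{nright}
\ee

The second inequality forces decay. Under the barrier,
\be
\dot y=|\dot w|^2+H|w|^2\ge2\sqrt H\sqrt{y^2+J^2}.
\label{ydot}
\ee
Put $y_-=\max(-y,0)$ and $D=J+y_-$. Integrating (\ref{ydot}), first for $\ln|y|$ and then for ${\rm arcsinh}(y/J)$, and using $|y(q_2)|\preceq J$, we obtain
\be
y_-(b)\le y_-(a)\,e^{-2S(a,b)},\qquad Je^{2S(a,q_2)}\preceq D(a),
\label{decay}
\ee
for $q_1\le a\le b\le q_2$.

Now let $0\le a\le q_2$. The integral of $|\dot w|^2+H|w|^2$ over $s$ from $a$ to $q_2$ equals $y(q_2)-y(a)\preceq D(a)$. Starting from $q_2$, the Cauchy--Schwarz inequality then gives $|w|^2\preceq D(a)$ on $[a,q_2]$, and (\ref{weq}) gives the same bound for $|\dot w|^2$. Together with (\ref{nright}) and (\ref{large}), this yields
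\be
|w|^2+|\dot w|^2\preceq D(a)\quad\text{on }[a,q_*],\qquad
(1+q)\big(|W|+|W'|\big)\preceq D(a)^{1/2}\quad\text{for }q\ge a .
\label{sup}
\ee

For the rest of this subsection let $L\ge\omega$, and define
\be
q_b=mL^{-3/4},\qquad\cY=-y(0).
\ee
On $[0,\omega]$ we have $H\ge L^2Q/2$, and on $[0,2q_b]$ we have $Q\le9m^2L^{1/4}$. Therefore $S(0,q_b)\ge L^{1/8}/5$ and $S(2q_b,q_2)\ge S(2q_b,\omega)\ge L/4$. Since $L\ge\Lambda/2$, the exponentials of these actions exceed any fixed power of $\Lambda$ for $m\ge m_0$. By (\ref{decay}), $y$ is then negative on $[q_1,2q_b]$, and
\be
J\preceq|y(2q_b)|\,e^{-L/2},\qquad J\preceq\cY e^{-2S_+},\qquad D(0)\le2\cY,\qquad D(q_b)\preceq\cY e^{-L^{1/8}/3}.
\label{small}
\ee

We next bound $\cY$ from above. The quantity $\cE$ decreases for $q\le0$, so $|\dot w(q_1)|^2\le\cE_0$. On $[q_1,0]$ the modulus $|w|$ is decreasing and obeys $d^2|w|/ds^2\ge H|w|$. Its slope in $s$ is therefore at most $\sqrt{\cE_0}$ in magnitude. The interval $[q',0]$ has $s$-length at least $1/4\omega$, and on it $H\ge L^2m^2/4$. Integrating the inequality over this interval gives
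\be
|w(0)|\le\frac{16\omega\sqrt{\cE_0}}{L^2m^2}\le\frac{\sqrt{\cE_0}}{\omega}.
\ee
From (\ref{q1}) and $Q(q_1)=q_1^4/4L^2$ we also have $s(0)-s(q_1)\le C\Lambda\ln\Lambda/\omega^2$. Thus $|y(q_1)|\le C\cE_0\Lambda\ln\Lambda/\omega^2$. With (\ref{E0}) and (\ref{decay}),
\be
\cY\le Cm\,\frac\Lambda\omega\,\ln\Lambda\;e^{-2S_-}.
\label{Yup}
\ee
Combining (\ref{large}), (\ref{small}) and (\ref{Yup}) gives $|\cT|^2\preceq e^{4\pi\omega-2S_--2S_+}$. By (\ref{period}) and (\ref{dS}) this implies
\be
|\cT|^2\preceq e^{-2(L-L_c)}\qquad(L\ge L_c).
\label{T}
\ee

For a lower bound on $\cY$, assume in addition that $m+1\le\omega\le2m^2$ and $|\cR|^2\ge1/2$. Then $p\ge1$ and $\kappa\ge1/32$. To the left of $q_1$ the ratio $\cE/|H|$ increases, since its derivative is $|\dot w|^2\,d|H|^{-1}/ds$. At the point $q''$ where $H=-\kappa^2/2$, we therefore have $\mu n\ge\cE\ge\cE_0/2\ge1/8\pi$.

Since $dH/dq\preceq1$ on $(-q_-,0]$, we have $q''+q_-\succeq1$. Since $Q\ge2p(q+q_-)$, it follows that $s(0)-s(q'')\le C\ln\Lambda$. Now (\ref{growth}) gives $n(0)\succeq e^{-2S_-}$, while (\ref{sup}) and (\ref{small}) give $n(0)\preceq\cY$. Hence
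\be
\cY\succeq e^{-2S_-}.
\label{Ylow}
\ee

\subsection{Upper Bound}

We separate from $\beta$ the thermal amplitude
\be
\beta^H_{\omega E}=\frac{i\cA_\omega}{\sqrt{\pi E}}\,e^{2iE}(2E)^{-2i\omega}.
\ee
Plancherel's theorem in the variable $\ln E$ gives $\int_m^\infty dE\,|\int c\,\beta^Hd\omega|^2\le N_H[c]$. We apply $|a+b|^2\le2|a|^2+2|b|^2$ in (\ref{beta0}) and sum over an orthonormal family of packets, using Bessel's inequality. This gives
\be
\Npre(I)\le2\int_Id\omega\sum_\ell(2\ell+1)X_\ell(\omega),\qquad X_\ell=\int_m^\infty dE\,|\beta_{\omega E}-\beta^H_{\omega E}|^2 .
\label{HS}
\ee
We divide the $E$ integral at $E_*=\Lambda^{K_1}\ge q_*$.

For $E\ge E_*$ we integrate (\ref{beta1}) by parts twice:
\be
\sqrt{\pi k}\,\beta_{\omega E}=\big[q\cP W'-q\cP'W\big]_{E-k}^{E+k}+\int_{E-k}^{E+k}(q\cP')'\,W\,dq .
\ee
By (\ref{large}), the first term at the upper limit reproduces $\beta^H$ with relative error $O(\Lambda^2/E)$. For the other terms we use (\ref{sup}), the inequality $E-k\le m^2/E$, and the bounds $|P_\ell|\le1$, $|P_\ell'|\le L^2/2$, $|P_\ell''|\le L^4/8$. We find
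\be
|\beta-\beta^H|\preceq D(0)^{1/2}E^{-3/2}\ln E,
\ee
with an implied power of $\Lambda$ that does not depend on $K_1$. We fix $K_1$ so that this range contributes at most $\Lambda^{-10}D(0)$ to $X_\ell$.

For $E\le E_*$ we have $\int|\beta^H|^2dE\preceq J$. Since $\int_m^\infty dE/[k(\omega+E)^2]\le C\ln\Lambda/\omega^2$, (\ref{beta2}) gives
\be
\int_m^{E_*}|\beta|^2dE\le\frac{C\ln\Lambda}{\omega^2}\Big(\int_0^{2E_*}|Z|\,dq\Big)^2 .
\ee
For every $L$, (\ref{sup}) and (\ref{nright}) now imply
\be
X_\ell\preceq D(0)\preceq Je^{2S_+}\le e^{2S_+-4\pi\omega}.
\label{X1}
\ee

For $L\ge\omega$ we need a sharper estimate. On $[0,q_b]$ we have $|Z|\le q\,(L|w|+|\dot w|/\sqrt Q)$, and so $|Z|^2\le4q^2\,dy/dq$ by (\ref{ydot}). As $y(q_b)<0$, the Cauchy--Schwarz inequality gives
\be
\Big(\int_0^{q_b}|Z|\,dq\Big)^2\le\tfrac43\,q_b^3\,\cY .
\ee
By (\ref{sup}) and (\ref{small}), the range $q>q_b$ and the term $J$ are smaller than this by more than any power of $\Lambda$. Using (\ref{Yup}), we conclude that
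\be
X_\ell\le Cm^4\,\omega^{-3}L^{-5/4}(\ln\Lambda)^2\,e^{-2S_-}\qquad(L\ge\omega).
\label{X2}
\ee

It remains to sum over $\ell$. Let $L_0=L_c-K_2\ln\omega$, which exceeds $\omega$ for $m\ge m_0$.

For $L<L_0$, (\ref{period}) and (\ref{dS}) give $2S_+-4\pi\omega\le-\sigma-2K_2\ln\omega$. There are $O(\omega^2)$ such modes, and for them $\Lambda\le4\omega$. By (\ref{X1}) we can fix $K_2$ so that together they contribute at most $\omega^{-4}e^{-\sigma}$.

For $L\ge L_0$, (\ref{dS}) and the inequality $(m/\omega)\ln\omega\le\ln m$ give
\be
2S_-\ge\sigma-16K_2\ln m+\frac m{2\omega}\max(L-L_c,0).
\ee
The last term cuts off the sum of (\ref{X2}) at $L=O(\omega)$. Adding the two ranges,
\be
\sum_\ell(2\ell+1)X_\ell(\omega)\le m^C\,\omega^{-9/4}(\ln\omega)^2\,e^{-\sigma(\omega)}.
\label{Xsum}
\ee
This is integrable in $\omega$, even after multiplication by $\omega$. With (\ref{HS}) and (\ref{sigmabounds}), it proves the upper bounds in (i) and (ii).

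\subsection{Lower Bound}

A single wave packet already gives the lower bound. Let $I=[\Omega,\Omega+1]$ as in (ii), and choose $\ell$ so that
\be
K_3\ln m\le L-L_c(\Omega+1)\le K_3\ln m+2 .
\ee
For $\omega\in I$ we then have $\omega\le L\le3\omega$ and $\Lambda\le8m^2$, so powers of $\Lambda$ are powers of $m$. By (\ref{T}) we can fix $K_3$ so that $|\cR|^2\ge1/2$ on $I$. Equations (\ref{Lc}), (\ref{dS}) and (\ref{Ylow}) then give
\be
\cY\succeq e^{-\sigma(\omega)}.
\label{Ysigma}
\ee

We must exclude a cancellation in (\ref{beta2}). Consider
\be
G(\omega)=\int_0^{q_b}qW\,dq .
\ee
The phase of $W$ is nearly constant on this interval. Indeed, $\theta\le q_b^3/6m^2\le m^{-5/4}$. The phase of $w$ changes at the rate $J/|w|^2$ in $s$, and by (\ref{small})
\be
|w|^2\ge2\int_{s(q_b)}^{s(2q_b)}|y|\,ds\succeq|y(2q_b)|\succeq Je^{L/2}\qquad\text{on }[0,q_b].
\ee
Hence $|G|\ge\frac12\int_0^{q_b}q|w|\,dq$. By (\ref{sup}), $|\dot w|\preceq\cY^{1/2}$, and so $|w(0)|\ge\cY/|\dot w(0)|\succeq\cY^{1/2}$. The same bound on $\dot w$ shows that $|w|\ge|w(0)|/2$ on an interval of length $\succeq1$. Therefore
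\be
|G|\succeq\cY^{1/2}.
\label{G}
\ee

Now take $E\in[E_1,2E_1]$ with $E_1=m^{K_4}$. Then $E-k\le m^2/E_1$, and $|\cP-(-1)^\ell|\preceq1/E_1$ on $[E-k,q_b]$. We also have $\int_0^{q_b}Z\,dq=q_b^2W(q_b)-G$. Estimating $W(q_b)$ and the range $q>q_b$ by (\ref{sup}) and (\ref{small}), we get
\be
\Big|\int_{E-k}^{E+k}\cP Z\,dq+(-1)^\ell G\Big|\preceq\cY^{1/2}\Big(E_1^{-1}+E_1^2\,e^{-L^{1/8}/6}\Big),
\ee
with an implied power independent of $K_4$. By (\ref{G}), the left side is at most $|G|/2$ if first $K_4$ and then $m_0$ are taken large enough.

Choose $c(\omega)$ to be $G^*/|G|$ times a fixed nonnegative, normalized bump function on $I$. All frequencies then add coherently in (\ref{beta0}). Keeping only $E_1\le E\le2E_1$, we obtain from (\ref{beta2}), (\ref{Ysigma}) and (\ref{G})
\be
N[c]\ge m^{-C}\min_Ie^{-\sigma}.
\ee
On the other hand $N_H[c]\le1/(e^{4\pi m}-1)$, which is negligible by (\ref{sigmabounds}). Taking $\Pi$ to be the projector on $c$ proves the lower bound in (ii).

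For $\Omega=m^2$ we have $\sigma=3\sqrt3\,m+O(1/m)$, which gives the lower bound in (i). Weighting by $\omega$ changes the count for this packet only by a power of $m$. This completes the proof of the theorem.

\section{Loss of Mass and Global Charge}
\label{sec:charge}

Consider a detector that counts all escaping quanta emitted during an interval of length $\tau$. In each partial wave it has the kernel $\Pi(\omega,\omega')=\int_0^\tau dt\,e^{i(\omega-\omega')t}/2\pi$. The phases of the out-modes, which fix the origin of time, may be chosen arbitrarily. For this detector ${\rm Tr}\,\Pi\rho_H=\tau\Gamma_H$, and (\ref{T}) gives
\be
\Gamma_H=\int_m^\infty\frac{d\omega}{2\pi}\sum_\ell(2\ell+1)h_\ell(\omega)\le m^Ce^{-4\pi m}.
\label{rate}
\ee
Restoring $R_s$, the theorem bounds the expected count by
\be
N(\tau)\le(mR_s)^C\Big[e^{-3\sqrt3\,mR_s}+\frac{\tau}{R_s}\,e^{-4\pi mR_s}\Big].
\label{Ntau}
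\ee
The energy carried by these quanta obeys the same bound in units of $1/R_s$.

For a complex field with a global $U(1)$ symmetry, (\ref{Ntau}) applies separately to particles and to antiparticles. The probability that even one unit of charge is emitted is therefore at most twice its right side. We may take for $\tau$ the collapse time $t_{\rm coll}\sim R_s\ln(R_s/l_P)$ estimated in \cite{GPS}, with $l_P$ the Planck length. Whenever $mR_s\gg\ln\ln(R_s/l_P)$, the emitted energy and charge are then exponentially small. The escaping massive quanta have a negligible effect on the mass of the shell, and they do not remove its charge.

The ordering of the two terms in (\ref{Ntau}) is not the expected one, however. By (\ref{main}) and (\ref{rate}), the steady Hawking flux needs a time of at least
\be
R_s\,(mR_s)^{-C}\,e^{(4\pi-3\sqrt3)mR_s}
\ee
to produce as many quanta as the collapse does. Over any shorter period, the total yield of heavy particles is dominated by the non-thermal part.

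\section{Conclusions and Discussion}
\label{sec:conclusion}

For a thin null shell in four dimensions, massive pre-Hawking radiation is suppressed by $e^{-3\sqrt3\,mR_s}$, up to powers of $mR_s$. The Boltzmann factor found in \cite{GPS} describes the steady late-time flux, but for this shell it underestimates the emission during the collapse by the factor $e^{(4\pi-3\sqrt3)mR_s}$. The conclusion that the shell keeps its global charge is unchanged, and now follows from the bound (\ref{Ntau}).

The exponent has a simple heuristic reading, which played no part in the proof. It equals $2mb_c$, where $b_c=\frac{3\sqrt3}{2}R_s$ is the critical impact parameter for light. As in light-front perturbation theory \cite{BKS}, a fast virtual pair has an amplitude of order $e^{-mb}$ to be separated by a transverse distance $b$. The shell can make such a pair real, and one member escapes if $b>b_c$.

The result has definite limits. It concerns a free scalar field on a fixed background, and it does not count quanta with $\omega<m$, which remain bound. We have not determined the power of $mR_s$ in the prefactor. The shell is null and infinitely thin, and the lower bound uses in-modes with $E\gg m$. The theorem therefore does not cover the timelike wall of \cite{GPS}, or a shell thicker than the Compton wavelength, for which the excess may be much smaller. It does show that the Boltzmann factor is not a general law for pre-Hawking radiation. It would be interesting to find the exponent for those shells, and to extend the calculation to fermions.

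\end{document}
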